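\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\newtheorem*{prob}{Problem}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\cp}{\mathbf{P}}
\newcommand{\htop}{h_{top}}
\newcommand{\pt}[1]{\langle #1\rangle}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ind}{\mathrm{ind}}

\title{Two chords and the entropy of real rational surface automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Diller and Kim gave two infinite families of rational surface automorphisms
that keep their full entropy when restricted to the real locus. We give a
short proof of their theorem. For the first family, one relation between two
lines holds in both real and complex homology, and it determines both
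spectral radii. The second family consists of squares of members of the
first. We also shorten the proofs of their two companion results, on loss of
entropy and on automorphisms with only real periodic cycles.
\end{abstract}

\maketitle

\section*{Introduction}

Suitable blowups $X$ of the projective plane carry automorphisms $f$ of
positive topological entropy \cite{BK,Mc,Di}. When the centers of the blowup
and the map are real, $f$ restricts to a diffeomorphism $f_\R$ of the real
surface $X(\R)$, and $\htop(f_\R)\le\htop(f)$. Diller and Kim \cite{DK}
studied when equality holds. The aim of this article is to prove their
results more simply.

The automorphisms come from quadratic maps $\check f=T\circ J$, where $T$ is
real and linear and $J[x_1,x_2,x_3]=[x_2x_3,x_3x_1,x_1x_2]$. Such a map is
indeterminate at the vertices of a triangle, and it contracts the sides. It
\emph{realizes the orbit data} $(n_1,n_2,n_3)$, $\sigma\in\Sigma_3$, if for
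each $i$ the side opposite the $i$th vertex lands on the $\sigma(i)$th vertex
after $n_i$ steps, and the $n_1+n_2+n_3$ points in these three orbits are
distinct. Blowing up those points turns $\check f$ into an automorphism
$f:X\to X$. The main theorem is the following.

\begin{thma}
Each of the following sets of orbit data is realized by a real map
$\check f=T\circ J$ whose lift satisfies $\htop(f_\R)=\htop(f)>0$:
\begin{enumerate}
\item $(1,1,n)$ with $\sigma=(123)$ and $n\ge8$;
\item $(2,m,m)$ with $\sigma=(123)$ and $m\ge4$;
\item $(2,m+1,m)$ with $\sigma=(12)$ and $m\ge4$.
\end{enumerate}
\end{thma}

Cases (1) and (2) are Theorem A of \cite{DK}, and (1) goes back to Bedford and
Kim \cite{BK}. Case (3) is a byproduct of our proof and is not among the
examples listed in \cite{DK}. Later work on (1) includes Ushiki's computation
of the real homology action \cite{Us} and Kim's factorization into Dehn twists
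\cite{Ki}. Actions on the fundamental group are studied in \cite{KK,KP}.

We keep the plan of \cite{DK}, which is to use an invariant cuspidal cubic to
compare growth in $H_1(X(\R);\R)$ with growth in $H_2(X;\R)$. There one tracks
the effect of the map on local orientations along the cubic, writes out the
matrix of $(f_\R)_*$, and computes its characteristic polynomial, once for
each family. Three observations replace this work. First, if curves are
oriented by the way they cross the cubic, then $f_\R$ treats all their
orientations alike. Second, in case (1) the line through the first two
blown-up points and the line through the last two satisfy the same relation
in real homology as in complex homology, and no other relation is needed.
Third, the maps in (2) and (3) are the squares of those in (1).

The same setting gives shorter proofs of the other two theorems of \cite{DK}.

\begin{thmb}
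For all large $n$, the orbit data $(3,3,n)$, $\sigma=(123)$, is realized by a
real map $\check f=T\circ J$ whose lift satisfies $\htop(f_\R)<\htop(f)$.
\end{thmb}

As in \cite{DK}, we find a non-real saddle point and apply a theorem of
Cantat. A normal form for $\check f$ replaces the computer algebra used there,
and leaves one quadratic equation to be evaluated numerically.

\begin{thmc}
There is a real rational surface automorphism with positive entropy all of
whose periodic points are real.
\end{thmc}

The example is that of \cite{DK}. So is the idea of comparing real and complex
Lefschetz numbers, which is credited there to Bedford. We need neither the
orientation cover nor a numerical search for fixed points.

Sections \ref{sec:hom} and \ref{sec:maps} set up the orientations and the
maps, and Section \ref{sec:A} proves Theorem A. Sections \ref{sec:B} and
\ref{sec:C}, on which that proof does not depend, treat Theorems B and C.
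Section \ref{sec:end} closes with a question.

\section{Entropy and real curves}\label{sec:hom}

Write $\rho$ for spectral radius. The only outside result needed for Theorem A
is the following.

\begin{thm}[Yomdin \cite{Yo}, Gromov \cite{Gr}]\label{thm:GY}
For a real automorphism $f$ of a blowup $X$ of $\cp^2$ at real points,
$$
\log\rho\big((f_\R)_*|H_1(X(\R);\R)\big)\le\htop(f_\R)\le\htop(f)
=\log\rho\big(f_*|H_2(X;\R)\big).
$$
\end{thm}

Fix $\kappa\in\R$ and put $h(x,y)=y-x^3+\kappa x^2$. The cubic
$C\subset\cp^2$ defined by $h=0$ has one point at infinity, a cusp. Let
$\pt t$ be the point of $C$ with $x=t$. The functions $y-\alpha x-\beta$
restrict on $C$ to exactly the monic cubic polynomials whose roots have sum
$\kappa$. In particular, three distinct points $\pt p,\pt q,\pt r$ are
collinear if and only if $p+q+r=\kappa$.

Let $S\subset\R$ have $N$ elements, and let $X$ be the blowup of $\cp^2$ at
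the points $\pt s$, $s\in S$. The exceptional curves $E(s)$ and a general line
$L$ give a basis of $H_2(X;\R)$. We identify plane curves with their strict
transforms, and write $\overline{p,q}$ for the line through $\pt p$ and
$\pt q$. If $p,q\in S$ are distinct and $r=\kappa-p-q\notin S$, we call
$\overline{p,q}$ a \emph{chord} with \emph{foot} $r$. Its class is
$L-E(p)-E(q)$.

Let $\Gamma\cong\R$ be the real part of $C\subset X$ with the cusp removed.
The function
$$
g=h\Big/\prod_{s\in S}(x-s)
$$
is regular on $X$ near $\Gamma$ and vanishes to first order along $\Gamma$.
Indeed, near $C\cap E(s)$ we may use as coordinates $x$ and the slope $u$ of
the line joining $\pt s$ to $(x,y)$, and then $h/(x-s)$ is $u$ minus a
polynomial in $x$.

If $D$ is an exceptional curve or a chord, the circle $D(\R)$ crosses $\Gamma$
exactly once, transversally. \emph{Orient it so that $g$ increases at the
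crossing}, and let $[D]\in H_1(X(\R);\R)$ be its class.

\begin{lem}\label{lem:sign}
Let $f$ be a real automorphism of $X$ with $f(C)=C$. There is one sign
$\varepsilon=\pm1$ such that $(f_\R)_*[D]=\varepsilon[f(D)]$ whenever each of
$D$ and $f(D)$ is an exceptional curve or a chord.
\end{lem}

\begin{proof}
The map fixes the cusp, so it preserves $\Gamma$. Thus $(g\circ f)/g$ is
continuous and nowhere zero along the connected set $\Gamma$. Let
$\varepsilon$ be its sign.
\end{proof}

The next statement is the form that the formula of \cite[\S1]{DK} for the
class of a line takes with these orientations.

\begin{prop}\label{prop:chord}
The classes $[E(s)]$, $s\in S$, form a basis of $H_1(X(\R);\R)$. If
$D=\overline{p,q}$ is a chord with foot $r$ and $S'=S\setminus\{p,q\}$, then
$$
[D]=\sum_{s\in S'}(-1)^{\nu(s)}[E(s)],
$$
where $\nu(s)$ is the number of elements of $S'$ strictly between $r$ and $s$.
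\end{prop}

\begin{proof}
Projection from $\pt s$ gives a continuous map $\theta_s:X(\R)\to\R/\pi\Z$,
the angle of the line through $\pt s$. It has degree $\pm1$ on $E(s)$ and is
constant on the other exceptional curves. Since $X(\R)$ is a connected sum of
$N+1$ projective planes, $\dim H_1(X(\R);\R)=N$. So the $[E(s)]$ form a basis,
and the coefficient of $[E(s)]$ in $[D]$ is the product of the degrees of
$\theta_s$ on $E(s)$ and on $D$. This is zero for $s=p,q$.

For $s\in S'$ put $\Pi(x)=\prod_{t\in S'\setminus\{s\}}(x-t)$. The coefficient
is the product of three signs.
\begin{itemize}
\item On $E(s)$ we have
$g=(\tan\theta_s-\mathrm{const})/\big((s-p)(s-q)\Pi(s)\big)$. So the degree of
$\theta_s$ on $E(s)$ is the sign of $(s-p)(s-q)\Pi(s)$.
\item On $D$ we have $h=-(x-p)(x-q)(x-r)$, hence
$g=(x-r)/\big((s-x)\Pi(x)\big)$. So the orientation of $D$ differs from that
of increasing $x$ by the sign of $(s-r)\Pi(r)$.
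\item When $D$ is traversed with increasing $x$, the degree of $\theta_s$ is
$1$ if $\pt s$ lies above $D$ and $-1$ if it lies below. This is the sign of
$(s-p)(s-q)(s-r)$.
\end{itemize}
The product is the sign of $\Pi(r)\Pi(s)$, which is $(-1)^{\nu(s)}$.
\end{proof}

\section{Quadratic maps that preserve the cubic}\label{sec:maps}

The construction in this section is due to McMullen \cite{Mc} and Diller
\cite{Di}. We include a direct proof. Following \cite{DK}, a \emph{basic real
map} is one of the form $T^-\circ J\circ(T^+)^{-1}$ with $T^\pm$ real and
linear. A real change of coordinates puts it in the form $T\circ J$.
Throughout, $\{i,j,k\}=\{1,2,3\}$.

\begin{prop}\label{prop:map}
Let $\delta>1$, $c>0$ and $\kappa=c/(\delta-1)$. Let $a_1,a_2,a_3$ be distinct
real numbers, put $b_i=\delta a_i-c$, and suppose that
\begin{equation}\label{eq:sum}
b_1+b_2+b_3=\kappa-c.
\end{equation}
Then there is a basic real map $\check f$, indeterminate at the points
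$\pt{a_i}$, that contracts $\overline{a_j,a_k}$ to $\pt{b_i}$ and sends $\pt t$
to $\pt{\delta t}$ for all $t\ne a_1,a_2,a_3$.
\end{prop}

\begin{proof}
By \eqref{eq:sum}, the triples $(a_j,a_k,b_i/\delta)$ and
$(b_j,b_k,\delta a_i)$ have sum $\kappa$. Let $\ell_i^+$ and $\ell_i^-$ be the
functions $y-\alpha x-\beta$ whose restrictions to $C$ have these roots.
Neither $\sum a_i=\kappa+c/\delta$ nor $\sum b_i$ equals $\kappa$, so
$(\ell_i^+)$ and $(\ell_i^-)$ are two systems of homogeneous coordinates on
$\cp^2$. Define $\check f$ by
$$
[\ell_1^-,\ell_2^-,\ell_3^-]\circ\check f=[1/\ell_1^+,1/\ell_2^+,1/\ell_3^+].
$$
With $A(t)=\prod(t-a_i)$ and $B(t)=\prod(t-b_i)$, we have
$\ell_i^+\pt t\cdot\ell_i^-\pt{\delta t}=A(t)B(\delta t)$. This does not depend
on $i$, so $\check f\pt t=\pt{\delta t}$.
\end{proof}

Suppose further that $\delta^{n_i-1}b_i=a_{\sigma(i)}$ for each $i$, and that
the numbers $\delta^lb_i$, $0\le l<n_i$, are distinct. Then $\check f$ realizes
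the orbit data $(n_1,n_2,n_3),\sigma$. Let $S$ be the set of these numbers. The
map $\check f$ is an isomorphism from the blowup at the three $\pt{a_i}$ to the
blowup at the three $\pt{b_i}$, and it matches up the remaining centers. So it
lifts to a real automorphism $f$ of $X$, acting on $C$ by $t\mapsto\delta t$.
The elementary properties of $J$ give
\begin{equation}\label{eq:action}
\begin{gathered}
f(\overline{a_j,a_k})=E(b_i),\qquad f(E(a_i))=\overline{b_j,b_k},\qquad
f_*L=2L-\textstyle\sum E(b_i),\\
f(E(s))=E(\delta s)\quad\text{for }s\in S\setminus\{a_1,a_2,a_3\}.
\end{gathered}
\end{equation}
Also, $J$ preserves the pencil of lines through each vertex. Hence for $s\in S$,
\begin{equation}\label{eq:pencil}
f(\overline{a_i,s})=\overline{b_i,\delta s}\quad
\text{if $\overline{a_i,s}$ contains neither $\pt{a_j}$ nor $\pt{a_k}$,}
\end{equation}
and likewise for $f^{-1}$, with $a$ and $b$ exchanged and $\delta$ inverted.

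\section{Real automorphisms with maximal entropy}\label{sec:A}

We now prove Theorem A.

\subsection{The first family}
Fix $n\ge8$ and let
$$
\chi(z)=z^{n+3}-z^{n+1}-z^n+z^3+z^2-1.
$$
Since $\chi(1)=0$ and $\chi'(1)=7-n<0$, there is a root $\delta>1$. Put
$p_k=\delta^k(1+\delta-\delta^3)$ for $k\in\Z$. The equation $\chi(\delta)=0$
says that $p_n=\delta^3+\delta^2-1$. In particular every $p_k$ is positive, and
$$
p_n-\delta^4=(\delta-1)p_0>0,\qquad
\delta^5-p_n=(\delta^2-1)(\delta^3-1)>0.
$$
Thus $\delta^4<p_n<\delta^5$. It follows that no $p_k$ is an integer power of
$\delta$, and that
\begin{equation}\label{eq:order}
p_0<p_1<1<\delta^2<p_{n-2}<p_{n-1}.
\end{equation}
Apply Proposition \ref{prop:map} with $c=\delta^3-1$,
$\kappa=1+\delta+\delta^2$ and
$$
(a_1,a_2,a_3)=(p_{n-1},\delta^2,1),\qquad(b_1,b_2,b_3)=(\delta^2,1,p_0).
$$
Condition \eqref{eq:sum} holds, and $b_1=a_2$, $b_2=a_3$,
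$\delta^{n-1}b_3=a_1$. So $\check f$ realizes $(1,1,n)$, $(123)$, with
$S=\{1,\delta^2,p_0,\dots,p_{n-1}\}$.

Let $D_k=f^k(E(p_0))$. This curve meets $C$ at $\pt{p_k}$, and $D_k=E(p_k)$ for
$0\le k<n$. From \eqref{eq:action} and then \eqref{eq:pencil},
$$
D_{-1}=\overline{\delta^2,p_{n-1}},\quad D_n=\overline{1,p_0},\quad
D_{-2}=\overline{p_{n-2},p_{n-1}},\quad D_{n+1}=\overline{p_0,p_1}.
$$
Each of these four is a chord, with foot $p_k\notin S$.

\begin{lem}\label{lem:two}
Put $d_k=(-1)^k[D_k]$ for $-2\le k\le n+1$. Then
\begin{align*}
D_{-2}-D_0-D_1&=D_{n+1}-D_{n-1}-D_{n-2}&&\text{in }H_2(X;\R),\\
d_{-2}-d_0-d_1&=d_{n+1}-d_{n-1}-d_{n-2}&&\text{in }H_1(X(\R);\R).
\end{align*}
\end{lem}

\begin{proof}
Both sides of the first equation equal $L-D_0-D_1-D_{n-2}-D_{n-1}$.

By \eqref{eq:order}, we can list $S$ as
$p_0<p_1<s_1<\dots<s_{n-2}<p_{n-2}<p_{n-1}$. Let
$M=\sum_l(-1)^{l-1}[E(s_l)]$. The foot of $D_{-2}$ lies to the left of $S$, and
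the foot of $D_{n+1}$ lies to the right. So Proposition \ref{prop:chord} gives
$$
[D_{-2}]=[D_0]-[D_1]+M,\qquad[D_{n+1}]=[D_{n-1}]-[D_{n-2}]+(-1)^{n-1}M.
$$
Both sides of the second equation therefore equal $M$.
\end{proof}

By Lemma \ref{lem:sign}, the operator $U=-\varepsilon(f_\R)_*$ sends $d_k$ to
$d_{k+1}$ for $-2\le k\le n$. Hence Lemma \ref{lem:two} says that
$$
\chi(f_*)D_{-2}=0\qquad\text{and}\qquad\chi(U)d_{-2}=0.
$$

Modulo $D_0,\dots,D_{n-1}$, the classes $D_{-2},D_{-1},D_n$ equal $L$,
$L-E(\delta^2)$, $L-E(1)$. So the orbit of $D_{-2}$ spans $H_2(X;\R)$, and
$\chi(f_*)=0$.

Modulo $d_0,\dots,d_{n-1}$, Proposition \ref{prop:chord} gives
$d_{-1}=\pm[E(1)]$ and $d_{-2}=\pm[E(1)]\pm[E(\delta^2)]$. So $d_{-2}$ is a
cyclic vector for $U$, and the characteristic polynomial of $U$ divides $\chi$.
This polynomial has integer coefficients and degree $n+2$. Since
$\chi(0)=-1$, the quotient is $z\pm1$.

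Thus every eigenvalue of $f_*$ is a root of $\chi$, and every root of $\chi$
other than $\pm1$, including $\delta$, is an eigenvalue of $U$. It follows that
$\rho((f_\R)_*)\ge\rho(f_*)$ and $\rho((f_\R)_*)>1$. Theorem \ref{thm:GY} now
gives $\htop(f_\R)=\htop(f)>0$, which proves case (1).

\subsection{The other two families}
Keep the same $f$. Since $L=D_{n+1}+D_0+D_1$ in $H_2(X;\R)$,
$$
f_*^{-2}L=D_{n-1}+D_{-2}+D_{-1}=2L-E(p_{n-1})-E(\delta^2)-E(p_{n-2}).
$$
So $\check f^2$ is given by the conics through
$\pt{p_{n-1}},\pt{\delta^2},\pt{p_{n-2}}$. These points are not collinear,
because $D_{-2}$ is a chord. Hence $\check f^2$ is a basic real map. Number its
vertices in the order just given.

The opposite sides are $\overline{\delta^2,p_{n-2}}$, $D_{-2}$ and $D_{-1}$.
Their third points on $C$ have parameters
$\kappa-\delta^2-p_{n-2}=\delta^{-2}$, $p_{-2}$ and $p_{-1}$. Each side is
contracted to the image of its third point, and $\check f^2$ acts on $C$ by
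$t\mapsto\delta^2t$. The three orbits are therefore
$$
1,\ \delta^2;\qquad p_0,\ p_2,\ p_4,\ \dots;\qquad p_1,\ p_3,\ p_5,\ \dots,
$$
where the last two end on reaching $p_{n-2}$ or $p_{n-1}$. For $n=2m$ this is
the orbit data $(2,m,m)$, $(123)$. For $n=2m+1$ it is $(2,m+1,m)$, $(12)$. The
orbits make up $S$, so the associated automorphism is $f^2:X\to X$. Finally,
$$
\htop(f_\R^2)=2\htop(f_\R)=2\htop(f)=\htop(f^2)>0.
$$
This completes the proof of Theorem A.\qed

\section{Real automorphisms that lose entropy}\label{sec:B}

In this section we prove Theorem B. From now on $c=1$, and $\check f$, $f$, $A$,
$B$ are as in Section \ref{sec:maps}. We will use the following result.

\begin{thm}[Cantat {\cite[Corollary 8.3]{Ca}}]\label{thm:cantat}
Let $f$ be a real automorphism of a real projective surface. If
$\htop(f_\R)=\htop(f)>0$, then every saddle periodic point of $f$ is real or
lies on a periodic algebraic curve.
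\end{thm}

The next two lemmas also serve in Section \ref{sec:C}.

\begin{lem}\label{lem:normal}
In the coordinates $x$ and $v=h/A(x)$,
$$
\check f(x,v)=\Big(x',\ v\,\frac{B(x')}{A(x')}\Big),\qquad
x'=\delta x-\frac v{1+v}.
$$
In particular $\det D\check f=\delta$ at every fixed point outside $C$.
\end{lem}

\begin{proof}
We have $\ell_i^+=h+A(x)(x-b_i/\delta)/(x-a_i)$ and
$\ell_i^-=h+B(x)(x-\delta a_i)/(x-b_i)$. Evaluate $\ell_i^+$ at $(x,v)$, and
$\ell_i^-$ at the claimed image, where $h=vB(x')$. The values are
$$
A(x)(1+v)\frac{x'-b_i}{\delta(x-a_i)}\qquad\text{and}\qquad
B(x')(1+v)\frac{\delta(x-a_i)}{x'-b_i}.
$$
Their product is independent of $i$, which proves the formula. The formula
shows that $\check f$ multiplies $dx\wedge dv/v=dx\wedge dy/h$ by $\delta$.
This form has no zeros or poles on $\cp^2\setminus C$.
\end{proof}

\begin{lem}\label{lem:inv}
The map $f$ has positive entropy. The dimension of $\ker(f_*-1)$ in $H_2(X;\R)$
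is at most the number of cycles of $\sigma$.
\end{lem}

\begin{proof}
By \eqref{eq:sum} and \eqref{eq:action}, the functional $L\mapsto\kappa$,
$E(s)\mapsto s$ is multiplied by $\delta$ under $f_*$. So
$\rho(f_*)\ge\delta>1$.

Let $W$ be an invariant class, and put $d=W\cdot L$ and $m(s)=W\cdot E(s)$. By
\eqref{eq:action}, $m$ is constant along each of the three orbits,
$d=\sum m(b_i)$, and $m(a_i)=d-m(b_j)-m(b_k)=m(b_i)$. Hence $W$ is determined by
the numbers $m(b_i)$, and $m(b_i)=m(a_{\sigma(i)})=m(b_{\sigma(i)})$.
\end{proof}

\subsection{The maps}
For $\delta>1$ set
$$
b_3=\frac{\kappa-(1+\delta^{-3})^2}{1+\delta^{-3}+\delta^{-6}},\quad
b_2=\frac{1+b_3}{\delta^3},\quad b_1=\frac{1+b_2}{\delta^3},\quad
a_i=\frac{1+b_i}\delta.
$$
Then \eqref{eq:sum} holds, $\delta^2b_1=a_2$ and $\delta^2b_2=a_3$. The function
$(\delta-1)(1+\delta^{-3})^2$ is increasing, and it equals $1$ at a point
$\delta_\infty\approx1.68347$. So $b_3$ is positive on $(1,\delta_\infty)$ and
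zero at $\delta_\infty$. At any fixed $\delta<\delta_\infty$, the quantity
$\delta^{n-1}b_3-a_1$ is positive for large $n$, and at $\delta_\infty$ it is
negative. It therefore has zeros $\delta_n\to\delta_\infty$.

At $\delta_\infty$,
$$
(a_1,a_2,a_3)\approx(0.74461,\,0.71851,\,0.59401),\quad
(b_1,b_2)\approx(0.25353,\,0.20960).
$$
Thus $a_3<a_2<a_1<\delta a_3$. These inequalities persist at $\delta_n$ for
large $n$, so the three orbits are disjoint and $\check f$ realizes $(3,3,n)$,
$(123)$.

\subsection{A non-real saddle}
Suppose that the quadratic polynomial $B-A$ has a non-real root $\xi$, and put
$w=(\delta-1)\xi$. By Lemma \ref{lem:normal}, $(x,v)=(\xi,w/(1-w))$ is a
non-real fixed point outside $C$. Differentiating in the coordinates
$(x,\log v)$ gives the trace of $Df$ there:
$$
\tau=1+\delta-w(1-w)\frac{B'(\xi)-A'(\xi)}{B(\xi)}.
$$
The eigenvalues are $\lambda$ and $\delta/\lambda$ for some $\lambda$. If the
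point is not a saddle, then $1\le|\lambda|\le\delta$, and
$\tau=\lambda+\delta/\lambda$ satisfies
\begin{equation}\label{eq:ellipse}
\Big(\frac{\mathrm{Re}\,\tau}{\delta+1}\Big)^2+
\Big(\frac{\mathrm{Im}\,\tau}{\delta-1}\Big)^2\le1.
\end{equation}
At $\delta_\infty$ we find $B-A\approx1.59401x^2-1.35099x+0.31780$, so
$$
\xi\approx0.42377+0.14069\,i,\qquad\tau\approx-1.147-0.636\,i.
$$
The left side of \eqref{eq:ellipse} is $1.047\ldots>1$. By continuity, $f$ has a
non-real saddle fixed point outside $C$ for all large $n$.

Suppose this point lay on an irreducible periodic curve. The sum of the distinct
images of that curve would be an invariant effective divisor $W$ not containing
$C$. By Lemma \ref{lem:inv}, the class of $W$ is a multiple of $C$, necessarily
a positive one. But $W\cdot C\ge0$, whereas $C^2=9-N<0$. So there is no such
curve, and Theorem B follows from Theorem \ref{thm:cantat}.\qed

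\section{An automorphism with only real cycles}\label{sec:C}

We prove Theorem C with the orbit data $(2,4,5)$, $\sigma=\id$. Let
$\psi(z)=z^8-z^5-z^4-z^3+1$, with real root $\delta\approx1.28064$. Multiplying
out shows that $\Psi(z):=(z-1)^3(z+1)\psi(z)$ equals
\begin{equation}\label{eq:Psi}
(z-1)(z^2-1)(z^4-1)(z^5-1)
\Big(1-\frac1{z-1}+\sum_{l=2,4,5}\frac1{z^l-1}\Big).
\end{equation}
Put $p_k=\delta^k/(\delta^2-1)$, $q_k=\delta^k/(\delta^4-1)$ and
$r_k=\delta^k/(\delta^5-1)$. Take $(a_i)=(p_1,q_3,r_4)$ and
$(b_i)=(p_0,q_0,r_0)$. Then \eqref{eq:sum} follows from $\Psi(\delta)=0$, and
$$
r_0<r_1<q_0<r_2<q_1<r_3<q_2<r_4<q_3<r_5<p_0<q_4<p_1<p_2.
$$
(To two places these are $.41$, $.52$, $.59$, $.67$, $.76$, $.86$, $.97$,
$1.10$, $1.24$, $1.41$, $1.56$, $1.59$, $2.00$, $2.56$.) So Section
\ref{sec:maps} provides an automorphism $f$ with $N=11$, and its entropy is
positive by Lemma \ref{lem:inv}.

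\begin{lem}\label{lem:fixed}
The map $f$ has an attracting and a repelling fixed point in $X(\R)$, and all
its periodic points are isolated.
\end{lem}

\begin{proof}
The cotangent space at the cusp is spanned by functions vanishing on $C$ to
orders $2$ and $3$ in $1/t$. So the multipliers there are $\delta^{-2}$ and
$\delta^{-3}$.

Since $p_0+p_1=\kappa$, $q_0+q_2=p_0$ and $q_1+q_3=p_1$, there are lines
$L_0,L_1,L_2$ meeting the plane cubic at the parameters $\{p_0,p_1,0\}$,
$\{p_0,q_1,q_3\}$ and $\{p_1,q_0,q_2\}$. By \eqref{eq:pencil}, $f$ preserves
$L_0$ and exchanges $L_1$ and $L_2$. Hence $L_1\cap L_2$ is a real fixed point
outside $C$ at which $Df$ has trace $0$. The determinant is $\delta$, so the
multipliers are $\pm i\sqrt\delta$ and the point is repelling.

By Lemma \ref{lem:normal}, the multipliers at $\pt0\in C\cap L_0$ are $\delta$
and $B(0)/A(0)=\delta^{-8}$. Thus each of $C,L_0,L_1,L_2$ contains a fixed point
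with no multiplier of modulus $1$, and none of them is fixed pointwise by an
iterate of $f$.

If some other irreducible curve were, its distinct images would add up to an
invariant effective divisor $W$ containing none of these four. By Lemma
\ref{lem:inv}, its class is $\alpha C+\beta L_0+\gamma(L_1+L_2)$. Intersecting
with $C$, $L_0$ and $L_1+L_2$ gives $\beta-2\alpha\ge0$, $\alpha-\beta\ge0$ and
$-2\gamma\ge0$. So $\alpha,\beta,\gamma\le0$, which is impossible for a nonzero
effective divisor.
\end{proof}

\begin{lem}\label{lem:poly}
The characteristic polynomials of $f_*$ and of $U=\varepsilon(f_\R)_*$ are
$\Psi(z)$ and $(z-1)(z^2+1)\psi(-z)$.
\end{lem}

\begin{proof}
If an operator $F$ has a basis made of strings $e_i,Fe_i,\dots,F^{l_i-1}e_i$,
its characteristic polynomial is the determinant of the polynomial matrix of
the relations that express the $F^{l_i}e_i$ in that basis.

For $f_*$, the relations say that $(f_*-1)L$ and each $(f_*^{n_i}-1)E(b_i)$
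equal $L-\sum_jE(b_j)$. The matrix is diagonal plus rank one, with determinant
\eqref{eq:Psi}.

For $U$, let $P_k,Q_k,R_k$ be the images under $U^k$ of $[E(p_0)]$, $[E(q_0)]$,
$[E(r_0)]$. Then $P_2,Q_4,R_5$ are the classes of the chords
$\overline{q_0,r_0}$, $\overline{p_0,r_0}$, $\overline{p_0,q_0}$, with feet
$p_2,q_4,r_5$. Put $M=P_1+Q_1+Q_2+Q_3-R_2-R_3-R_4$. Proposition
\ref{prop:chord} gives
$$
P_2=M-P_0+R_1,\qquad Q_4=M+Q_0-R_1,\qquad R_5=M+R_1-R_0.
$$
With $u=z+z^2+z^3$, the characteristic polynomial is therefore
$$
\begin{vmatrix}
z^2-z+1&-u&zu-z\\
-z&z^4-1-u&zu+z\\
-z&-u&z^5+1+zu-z
\end{vmatrix}
=(z-1)(z^2+1)\psi(-z).\qedhere
$$
\end{proof}

Let $k$ be a positive multiple of $4$, and let $t_k$ be the sum of the $k$th
powers of the roots of $\psi$. For a fixed point $P$ of $f^k$, let $\mu(P)\ge1$
be its multiplicity. Let $\ind(P)$ be its index for $f_\R^k$ if $P$ is real, and
$0$ otherwise. Then $|\ind(P)|\le\mu(P)$. Indeed, near a real $P$, a small
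generic real perturbation of $f^k$ has $\mu(P)$ simple fixed points, and
$\ind(P)$ is a signed count of the real ones.

The Lefschetz--Hopf formula holds on every closed manifold, orientable or not.
Since $H_2(X(\R);\R)=0$, Lemma \ref{lem:poly} gives
$$
\sum_P\mu(P)=2+(4+t_k),\qquad\sum_P\ind(P)=1-(3+t_k).
$$
So the nonnegative numbers $\mu(P)+\ind(P)$ add up to $4$. The attracting and
repelling points of Lemma \ref{lem:fixed} contribute $2$ each, and a non-real
point would contribute at least $1$. Hence all fixed points of $f^k$ are real.
Every periodic point is fixed by some such $f^k$, and Theorem C is
proved.\qed

\section{A concluding question}\label{sec:end}

Lemma \ref{lem:two} explains the equality of entropies in Theorem A: once the
signs are chosen properly, the real and complex homology actions obey the same
linear recurrence. Diller and Kim list five further families with maximal
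homology growth \cite[\S6]{DK}, found by computing characteristic polynomials.

\begin{prob}
Does a relation between two real curves also account for each of these
families?
\end{prob}

\end{document}
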